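\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\R{\mathbb R}
\def\F{\mathcal F}
\def\<{\langle}
\def\>{\rangle}
\def\ep{\varepsilon}
\def\up{u_{\mathrm p}}
\def\vp{v_{\mathrm p}}

\title[Optimal modified wave operators for long-range NLS]{Large-data modified wave operators for the one-dimensional defocusing nonlinear Schr\"odinger equation: the optimal range of subcritical powers and the optimal weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the final state problem for the defocusing nonlinear Schr\"odinger equation on the line with nonlinearity $|u|^{2\sigma}u$. Let $1/2<\sigma<1$, and let the scattering datum be any element of $\F H^{2/\sigma-1}$, with no condition on its size or its zeros. We prove that exactly one global solution has the corresponding modified profile, in the sense of $H^1$-convergence in the variable $x/t$ after the phase is removed. Uniqueness requires no rate of convergence. Both thresholds are sharp: existence fails for every nonzero datum if $\sigma\le1/2$, and for some datum if the weight is lowered. This extends a theorem of Kawamoto and Mizutani, who assumed $\sigma>2/\sqrt7$ and a larger weight. The proof combines a nonlinear modulated energy, a phase which contains the sound waves generated by the datum, and an energy for the primitive of the difference of two densities.
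\end{abstract}

\maketitle

\section{Introduction}
This paper deals with the final state problem for the nonlinear Schr\"odinger equation (NLS)
\begin{equation}\label{NLS}
i\partial_tu+\tfrac12\Delta u=\lambda|u|^{2\sigma}u,\qquad x\in\R,\quad t\in\R,
\end{equation}
where $\lambda>0$ and $0<\sigma<1$. Kawamoto and Mizutani \cite{KM2} constructed modified wave operators for large data when $2/\sqrt7<\sigma<1$, and predicted that the true limit for their asymptotic profile is $\sigma=1/2$. Our aim is to reach this limit and to find the least weight needed for the scattering datum.

We first describe the profile. Let $\F H^\nu=\{f:\widehat f\in H^\nu(\R)\}$, $\mathcal M(t)=e^{ix^2/(2t)}$ and $\mathcal D(t)f=(it)^{-1/2}f(\cdot/t)$. The free solution $e^{it\Delta/2}u_+$ behaves like $\mathcal M(t)\mathcal D(t)\widehat{u_+}$. It creates a potential $\lambda|u|^{2\sigma}$ of size $t^{-\sigma}$, which is not integrable in time. Integrating this potential along rays leads to
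\begin{equation}\label{profile}
\up(t)=\mathcal M(t)\mathcal D(t)\big[e^{-i\gamma|\widehat{u_+}|^{2\sigma}}\widehat{u_+}\big],\qquad \gamma=\frac{\lambda t^{1-\sigma}}{1-\sigma}.
\end{equation}

Let us review what is known. In the critical case $\sigma=1$ the phase is logarithmic. Modified wave operators were then obtained for small data by Ozawa \cite{Oz} and Hayashi--Naumkin \cite{HN}, and for large data in $\F H^\nu$, $\nu>1$, by Kawamoto--Mizutani \cite{KM1}. Shen--Wu \cite{SW2} treat large data at the critical power for both signs of $\lambda$ and in dimensions up to three.

For the subcritical Cauchy problem, Hayashi--Kaikina--Naumkin \cite{HKN} found the profile \eqref{profile} for $1/2<\sigma<1$ and small, analytic, non-vanishing data. Miyazaki \cite{Mi} found it for $4/5<\sigma<1$ and small data in $\F H^2$. For the subcritical final state problem, Shen--Wu \cite{SW1} cover all powers and dimensions, with further phase corrections for small powers, when the datum is small, analytic and non-vanishing. The result closest to ours is \cite[Theorem 1.1]{KM2}. It allows all data in $\F H^\nu$ if $\sigma>2/\sqrt7$ and $\nu>\nu_*(\sigma)$, where $\nu_*=\frac{4-3\sigma}{2\sigma-1}$ for $\sigma\ge6/7$ and $\nu_*\ge2$ otherwise. It gives
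\begin{equation}\label{FH1}
\|e^{-it\Delta/2}\{u(t)-\up(t)\}\|_{\F H^1}\to0,\qquad t\to\infty,
\end{equation}
with a polynomial rate in a modified energy norm, and uniqueness among solutions having that rate.

\subsection{Main result}
By a \emph{solution} we mean $u\in C(\R,L^2)$ solving \eqref{NLS} with $e^{-it\Delta/2}u\in C(\R,\F H^1)$. Our asymptotic condition is
\begin{equation}\label{A}
\big\|e^{i\gamma|\widehat{u_+}|^{2\sigma}}(\mathcal M(t)\mathcal D(t))^{-1}u(t)-\widehat{u_+}\big\|_{H^1}\to0,\qquad t\to\infty.
\end{equation}
It implies $\|u-\up\|_{L^2}+t^{1/2}\|u-\up\|_{L^\infty}\to0$. Set
$$\nu_c=\frac2\sigma-1,\qquad \beta=\frac\sigma2\big(\min\{\nu,2\}-\nu_c\big).$$

\begin{theorem}\label{main}
Let $\lambda>0$, $1/2<\sigma<1$ and $\nu\ge\nu_c$. For every $u_+\in\F H^\nu$, exactly one solution $u$ satisfies \eqref{A}. For $t\ge1$ it obeys
\begin{equation}\label{rate}
t^{\sigma/2}\|u(t)-\up(t)\|_{L^2}+t\big\||u(t)|^{1+\sigma}-|\up(t)|^{1+\sigma}\big\|_{L^2}\lesssim t^{-\beta}.
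\end{equation}
If $\sigma>2/3$, then $u$ satisfies \eqref{FH1}, no other solution does, and
$$\|xe^{-it\Delta/2}\{u(t)-\up(t)\}\|_{L^2}\lesssim t^{-\beta}.$$
In particular, the modified wave operator $W_+:\F H^{\nu_c}\ni u_+\mapsto u(0)\in\F H^1$ is defined for all $1/2<\sigma<1$.
\end{theorem}

The thresholds $1/2$, $\nu_c$ and $2/3$ cannot be improved.

\begin{theorem}\label{sharp}
Let $\lambda>0$.
\begin{enumerate}
\item If $0<\sigma\le1/2$ and $0\ne u_+\in\F H^1$, no solution satisfies \eqref{A}.
\item If $1/2<\sigma<1$, there is $u_+\in\bigcap_{\nu<\nu_c}\F H^\nu$ for which no solution satisfies \eqref{A}.
\item Let $1/2<\sigma<1$ and $0\ne u_+\in\F H^2$, and let $u$ satisfy \eqref{A}. Then $\|u-\up\|_{L^2}\gtrsim t^{1-2\sigma}$ for large $t$. If $\sigma\le2/3$, then also $\|xe^{-it\Delta/2}(u-\up)\|_{L^2}\gtrsim t^{2-3\sigma}$, so that \eqref{FH1} fails.
\end{enumerate}
\end{theorem}

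\begin{remark}
In the range of \cite{KM2} we have $\nu_c<\nu_*$. For example, at $\sigma=4/5$ the condition $\nu>13/6$ becomes $\nu\ge3/2$. By uniqueness, our solution coincides with that of \cite{KM2} when both theorems apply, and our exponent $\beta$ is larger than the one given there. Although $\beta\le0$ for $\sigma\le2/3$, the $L^2$-rate $\beta+\sigma/2$ is always positive. For $\nu\ge2$ it equals $2\sigma-1$, which is exact by Theorem \ref{sharp}(3).
\end{remark}

\begin{remark}
Time reversal gives the same results as $t\to-\infty$. We make no claim about uniqueness or non-existence under the weaker condition $\|u-\up\|_{L^2}\to0$ alone.
\end{remark}

\subsection{Pseudo-conformal transformation}
Multiplying $u$ by a constant, we take $\lambda=1$. We write $\|\cdot\|$ and $\<\cdot,\cdot\>$ for the norm and inner product of $L^2(\R)$, and set
$$s=\frac1t,\quad\kappa=s^{\sigma-2},\quad\gamma=\frac{s^{\sigma-1}}{1-\sigma},\quad\ell=s^{\sigma/2},\quad\varphi=\overline{\widehat{u_+}},\quad\Phi=|\varphi|^{2\sigma}.$$
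The function $v(s)=\overline{(\mathcal M(t)\mathcal D(t))^{-1}u(t)}$ solves
\begin{equation}\label{v}
i\partial_sv+\tfrac12v_{xx}=\kappa|v|^{2\sigma}v,
\end{equation}
and $\up$ becomes $\vp=e^{i\gamma\Phi}\varphi$. This transformation preserves the $L^2$-norm and turns $\|xe^{-it\Delta/2}u\|$ into $\|v_x\|$. By global well-posedness in $L^2$ \cite{Ts} and persistence of the weight, it is a bijection between solutions of \eqref{NLS} and solutions $v\in C((0,1],H^1)$ of \eqref{v}; see \cite[Section 1.2]{KM2}. Condition \eqref{A} becomes
\begin{equation}\label{Av}
\widetilde v:=e^{-i\gamma\Phi}v\to\varphi\quad\text{in }H^1\text{ as }s\to0.
\end{equation}
Theorem \ref{main} is therefore equivalent to the following statement.

\begin{theorem}\label{thv}
Let $1/2<\sigma<1$ and $\varphi\in H^\nu$, $\nu\ge\nu_c$. Exactly one solution $v\in C((0,1],H^1)$ of \eqref{v} satisfies \eqref{Av}, and
\begin{equation}\label{ratev}
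\ell^{-1}\|v-\vp\|+\kappa^{1/2}\big\||v|^{1+\sigma}-|\varphi|^{1+\sigma}\big\|\lesssim s^\beta.
\end{equation}
If $\sigma>2/3$, then $v$ is the unique solution with $\|v-\vp\|_{H^1}\to0$, and $\|v-\vp\|_{H^1}\lesssim s^\beta$.
\end{theorem}

We use freely that, for $\sigma>1/2$ and away from $s=0$, equation \eqref{v} is globally well-posed in $H^1$, with uniqueness in $L^\infty_{\rm loc}H^1$, conservation of mass and persistence of $H^2$-regularity \cite[Chapter 4]{Ca}.

Here is the idea of the proof. As in \cite{KM2}, we solve \eqref{v} from a small time and pass to the limit, and the decrease of $\kappa$ gives a term of good sign. We do not linearize, however. We use a nonlinear energy relative to an approximate solution of the compressible Euler equations. This is the modulated energy method of Brenier \cite{Br}, used for semiclassical NLS in, e.g., \cite{AC}; see \cite{CCH} for the link between long-range NLS and compressible fluids.

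The main task is to construct the phase. We smooth $\varphi$ at the scale $\ell$, the distance travelled by sound up to time $s$, and regularize it near its zeros. If $\sigma\le2/3$, uniqueness needs a more accurate phase, so we propagate the frequencies between $\ell^{-1}$ and $s^{-1/2}$ by the acoustic equation with frozen coefficients. Time-dependent smoothing of the datum and freezing of coefficients also appear, in a different form, in \cite{SW2}, and higher-order phase corrections appear in \cite{SW1}. For uniqueness we estimate the primitive of the difference of two densities, a device familiar from conservation laws.

\subsection{Organization of the paper}
Sections \ref{sE} and \ref{sU} contain the existence and uniqueness parts of Theorem \ref{thv}. Theorem \ref{sharp} is proved in Section \ref{sO}. Two auxiliary estimates are proved in Appendix \ref{app}.

\section{Proof of Theorem \ref{thv}: Global existence}\label{sE}
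We may assume $\varphi\neq0$. Lowering $\nu$ without changing $\beta$, we are in one of two cases:
$$\text{Case I: }\tfrac23<\sigma<1,\ \nu_c\le\nu\le2;\qquad\text{Case II: }\tfrac12<\sigma\le\tfrac23,\ \nu=\nu_c\in[2,3).$$
In Case II, $\varphi'$ is bounded. The letter $\delta$ denotes a small positive number which may decrease from line to line. A dot means $s\partial_s$, and $D=-i\partial_x$. With $N=\ell/\sqrt s$ we have
$$\kappa^{-1/2}=s/\ell=\ell^{\nu_c},\qquad(1-\sigma)\gamma=N^2=\ell^{1-\nu_c},\qquad1\le N\le\ell^{-1}.$$
Fix $p$ with $1/\sigma<p<\min\{2,\nu_c\}$; then $\nu_c-p<1$. In Case II take $p$ so close to $1/\sigma$ that
\begin{equation}\label{beta*}
\beta_*:=\frac{(1-\sigma)(\nu_c-p)}2>\frac{2-3\sigma}{4\sigma}.
\end{equation}
This is possible because the difference of the two sides is $(2\sigma-1)/4$ at $p=1/\sigma$. Note that $s^{\beta_*}=N^{p-\nu_c}\ge\ell$.

Let $\chi\in C_c^\infty(-2,2)$ be even and equal to $1$ on $[-1,1]$, and let $b(\eta)=\eta^4\<\eta\>^{p-4}$. Put
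$$f=\chi(\ell D)\varphi,\qquad g=b(\ell D)\varphi,\qquad\ep=\ell^2\|f''\|+\|g\|.$$
Define $(e,\omega)=(\ell^{\nu-1},\kappa^{1/2}\ep)$ in Case I, $e=\omega=s^{\beta_*}$ in Case II, and
$$\Gamma(s)=e(s)+\Big(\int_0^s\omega(s')^2\frac{ds'}{s'}\Big)^{1/2}.$$
By Plancherel's theorem and dominated convergence,
\begin{gather*}
\|\varphi-f\|+\ell\|\varphi'-f'\|\lesssim\|g\|=o(\ell^{\nu_c}),\qquad\ep\lesssim\ell^{\min\{\nu,2\}}\le\ell e,\\
\omega+\Gamma\to0,\qquad\text{and}\qquad\omega+\Gamma\lesssim s^\beta\ \text{ in Case I}.
\end{gather*}
At the endpoint $\nu=\nu_c$ of Case I, the finiteness of $\Gamma$ follows from that of $\int_0^\infty\min\{\eta^2,\eta^p\}^2\eta^{-2\nu_c-1}d\eta$.

For a real phase $S(s,x)$ we write
$$U=S_x,\quad\Psi=-\kappa^{-1}(S_s+\tfrac12U^2),\quad\rho_*=\Psi_+^{1/\sigma},\quad R=s(\Psi_s+U\Psi_x+\sigma\Psi U_x).$$
Thus $R$ is the error in the Euler equations. For $v\in H^1$ let $a=e^{-iS}v$, $w=a-f$, $\rho=|v|^2$, and define the modulated energy $H$ by
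$$V=\frac{\rho^{1+\sigma}}{1+\sigma}-\Psi\rho+\frac{\sigma\rho_*^{1+\sigma}}{1+\sigma},\qquad P=\kappa\int V\,dx,\qquad H=\frac12\|w_x\|^2+P.$$
The next proposition is the core of the existence proof.

\begin{proposition}\label{phase}
There are smooth real functions $S$ and $m>0$ on $(0,1]\times\R$ with the following properties.
\begin{itemize}
\item[(i)] $|f|+|\varphi|\lesssim m\lesssim1$, $\|m\|\lesssim1$, $|\Psi|+|R|\lesssim m^{2\sigma}$, and $|m^{2\sigma}-\Phi|+|\Psi-\Phi|\lesssim s^{1-\sigma+\delta}$.
\item[(ii)] $\ell|\Psi_x|\lesssim1$, $|U|\lesssim\kappa^{1/2}m^\sigma$, and $|U_x|+\kappa^{-1/2}m^{-\sigma}|U_{xx}|\lesssim s^{\delta-1}$.
\item[(iii)] $\ell^{-1}(\|Uf'\|+\|mU_x\|)+\|U_xf'\|+\|mU_{xx}\|\lesssim e/s$.
\item[(iv)] $\kappa^{1/2}\|m^{1-\sigma}R\|\lesssim\omega$.
\item[(v)] With $\psi=S-\gamma\Phi$, we have $\gamma^{-1}\|m\psi\|+\|m^{1-\sigma}(\Psi-\Phi)\|\lesssim\ep$ and
$$|\psi_x|\lesssim\gamma|\varphi'-f'|+\kappa^{1/2}m^\sigma Y,\qquad|\psi f'|\lesssim\kappa^{1/2}m^{1+\sigma}Y.$$
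Here $0\le Y\lesssim s^\delta$, and $\Gamma_1:=\kappa^{1/2}(\|m^{1+\sigma}Y\|+\|g\|)\to0$. In Case I, $\Gamma_1\lesssim s^\beta$.
\item[(vi)] There are $v_0(s)\in H^1$ for which $\|w\|+H\to0$ as $s\to0$.
\end{itemize}
\end{proposition}

\subsection{Modulated energy estimate}
We first derive the energy estimate from Proposition \ref{phase}. Since $\rho_*\lesssim m^2$, convexity and homogeneity give
\begin{equation}\label{V1}
V\sim\big(\rho^{\frac{1+\sigma}2}-\rho_*^{\frac{1+\sigma}2}\big)^2+\Psi_-\rho,\qquad V\le(\rho-\rho_*)(\rho^\sigma-\Psi),
\end{equation}
and hence
\begin{equation}\label{V2}
\begin{gathered}
|a|\lesssim m+m^{-\sigma}V^{1/2},\qquad|a||\rho^\sigma-\Psi|\lesssim(1+|a|)V^{1/2},\\
|\rho-\rho_*|\lesssim m^{1-\sigma}V^{1/2}+V^{1/(1+\sigma)}.
\end{gathered}
\end{equation}

\begin{proposition}\label{energy}
Let $v$ be an $H^1$-solution of \eqref{v} on a subinterval of $(0,1]$, with $\|v\|\lesssim1$. For every $\theta>0$,
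\begin{equation}\label{E1}
sH'+(2-\sigma-\theta)P\le C_\theta\big(s^\delta H+eH^{1/2}+\omega^2\big).
\end{equation}
Consequently
\begin{equation}\label{E2}
H(s)\lesssim H(s')+\Gamma(s)^2\qquad(s'\le s).
\end{equation}
If moreover $\|v\|_{L^\infty}\lesssim1$, then
\begin{gather}
s\tfrac d{ds}\|w\|\lesssim\ell(P^{1/2}+e),\label{E3}\\
\big|\|\widetilde v-\varphi\|-\|w\|\big|\lesssim\gamma\ep,\qquad\big|\|\widetilde v_x-\varphi'\|-\|w_x\|\big|\lesssim\Gamma_1+s^\delta P^{1/2}.\label{E4}
\end{gather}
\end{proposition}

\begin{proof}
We compute with $H^2$-solutions. The resulting identity \eqref{id}, integrated in time, extends to $H^1$-solutions by continuous dependence. With $\Pi=\kappa(\rho^\sigma-\Psi)$,
\begin{equation}\label{a}
a_s+Ua_x+\tfrac12U_xa=\tfrac i2a_{xx}-i\Pi a,\qquad\rho_s+\big(U\rho+\Im(\bar aa_x)\big)_x=0.
\end{equation}
The operator $U\partial_x+\frac12U_x$ is skew-symmetric. Setting
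$$E=\partial_sf'-\tfrac i2f'''+Uf''+\tfrac32U_xf'+\tfrac12U_{xx}a,$$
we therefore find
\begin{align*}
\frac12\frac d{ds}\|w_x\|^2&=-\int U_x|w_x|^2-\Re\<E,w_x\>+\Im\<\Pi a,f''\>-\int\Pi_x\Im(\bar aa_x),\\
P'&=-\frac{2-\sigma}sP+\int\Pi_x\Im(\bar aa_x)-\int\Pi(U\rho)_x-\kappa\int\Psi_s(\rho-\rho_*).
\end{align*}
We add these identities and use
$$\int\Pi(U\rho)_x=\kappa\int\Big(\frac{\sigma U_x\rho^{1+\sigma}}{1+\sigma}+U\rho\Psi_x\Big),\qquad\int U\rho_*\Psi_x=-\frac\sigma{1+\sigma}\int U_x\rho_*^{1+\sigma}.$$
The result is
\begin{equation}\label{id}
\begin{split}
H'+\frac{2-\sigma}sP={}&-\int U_x(|w_x|^2+\sigma\kappa V)-\frac\kappa s\int(\rho-\rho_*)R\\
&+\Im\<\Pi a,f''\>-\Re\<E,w_x\>.
\end{split}
\end{equation}
We estimate the four terms on the right, multiplied by $s$. The first is $O(s^\delta H)$ by (ii). By (i), $|R|^{(1+\sigma)/\sigma}\lesssim m^{2-2\sigma}R^2$. So \eqref{V2}, Young's inequality and (iv) bound the second by $\theta P+C_\theta\omega^2$. Since $\|a\|_{L^\infty}\lesssim1+H^{1/4}$, the third is
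$$\lesssim\ell\|f''\|(1+H^{1/4})P^{1/2}\lesssim e(H^{1/2}+H).$$
Finally, (ii), (iii) and \eqref{V2} give $s\|E\|\lesssim e+s^\delta P^{1/2}$. As $e\le s^\delta$, this proves \eqref{E1}, and \eqref{E2} follows by Gronwall's inequality.

By \eqref{a}, $\frac d{ds}\|w\|\le\|\Pi a\|+\|f_s+Uf'+\frac12U_xf-\frac i2f''\|$, which gives \eqref{E3}. For \eqref{E4}, apply (v) and \eqref{V2} to
$$\widetilde v-f=e^{i\psi}w+(e^{i\psi}-1)f,\qquad\widetilde v_x-f'=e^{i\psi}(w_x+i\psi_xa)+(e^{i\psi}-1)f'.\qedhere$$
\end{proof}

\subsection{Construction of the phase}
Let $K_\ell=\ell^{-1}\<x/\ell\>^{-4}$ and $[h]=(K_\ell*|h|^2)^{1/2}$. Then $\|[h]\|\lesssim\|h\|$, $[h]\lesssim\ell^{-1/2}\|h\|$ and $[[h]]\lesssim[h]$. The Cauchy--Schwarz inequality gives the pointwise bound
\begin{equation}\label{mult}
|k(\ell D)h|\lesssim\|k\|_{H^2}[h].
\end{equation}
We define
$$\mu^2=[g]^2+s[f']^2,\quad m^2=|f|^2+\mu^2,\quad\Theta=m^{2\sigma},\quad c=m^\sigma,\quad\tau=c\ell.$$
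Since $\varphi\ne0$, $m$ is positive and smooth. Errors will be measured by
$$y=\frac{\mu^2}{m^2},\qquad z=\frac{[g]}m,\qquad q_i=c^i\Big(\frac{\ell^i|f^{(i)}|}m+y\Big)\quad(1\le i\le5).$$
Note that $y,z\le\mu/m\le1$, so $c(y+z)\lesssim\mu^\sigma$. Let $Q_j$ be the maximum of the products $q_{i_1}\cdots q_{i_n}$ with $n\le j\le i_1+\dots+i_n$.

\begin{lemma}\label{lm}
The following bounds hold.
\begin{itemize}
\item[(a)] For $i\ge0$ and $k=1,2$,
\begin{gather*}
|\varphi-f|+|(\ell\partial_x)^{i+4}f|+|(\ell\partial_x)^i(s\partial_s)^kf|\lesssim[g],\qquad\sqrt s\,|(\ell\partial_x)^if'|\lesssim\mu,\\
|(\ell\partial_x)^i\mu^2|+|(\ell\partial_x)^i(s\partial_s)^k\mu^2|\lesssim\mu^2.
\end{gather*}
\item[(b)] $N\mu^\sigma\lesssim s^\delta$. In Case II, $\mu\lesssim\sqrt s$.
\item[(c)] $\|m^{1+\sigma}(y+z)\|+\|m^{1-\sigma}Q_2\|\lesssim\ep$. In Case II, $\|m^{1+\sigma}y\|\lesssim s$.
\item[(d)] $Q_jQ_k\le Q_{j+k}\lesssim Q_j\lesssim s^\delta$, $Q_3\lesssim s^\delta(cN)^2$, and $\Theta(Q_2+y+z)\lesssim s^{1-\sigma+\delta}$.
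\end{itemize}
\end{lemma}

\begin{proof}
(a) The first line follows from \eqref{mult}; note that $(1-\chi)/b\in H^2$. Since $\eta b'/b=p+(4-p)\<\eta\>^{-2}$, we also get $|\dot g|+|\ddot g|\lesssim|g|+[g]$. The second line follows because $|(\ell\partial_x)^i(s\partial_s)^kK_\ell|\lesssim K_\ell$.

(b) We have $\mu\lesssim\ell^{\nu_c-1/2}+\sqrt s\|f'\|_{L^\infty}$ and $\ell^{\nu_c-1/2}=s^{1-3\sigma/4}$. Hence $\mu\lesssim\sqrt s$ in Case II and $\mu\lesssim s^{1/2-\sigma/4}$ in Case I. Both bounds give $\mu^{2\sigma}\lesssim s^{1-\sigma+\delta}$.

(d) By (a) and (b), $q_1\lesssim N\mu^\sigma\lesssim s^\delta$. For $i\ge2$ we have $c^i\lesssim m$, so $q_i\lesssim\ell^{1/2}+\mu^\sigma$. This gives the first claim, and also
$$Q_2\lesssim q_1^2+q_2+\dots+q_5.$$
By (a), $q_i\lesssim(cN)^i$. So a product of total order $j\ge3$ is $\lesssim\min\{(cN)^j,s^\delta\}\le(cN)^2s^{\delta/3}$. Finally,
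$$\Theta(Q_2+y+z)\lesssim\ell^2|f'|^2+\sum_{i=2}^5\ell^i|f^{(i)}|+[g]+\mu^{2\sigma}.$$
Since $\|f'\|_{L^\infty}^2\lesssim\|f''\|_{L^\infty}$, the first three terms are $O(\ell^\alpha)$ for each $\alpha<\min\{2,\nu_c-1/2\}$. We may take $\alpha>\nu_c-1$, and $\ell^{\nu_c-1}=s^{1-\sigma}$.

(c) We use the following inequality, proved in Appendix \ref{app}:
\begin{equation}\label{LV}
\int m^{-\alpha}|f'|^4dx\lesssim\|f''\|^2\qquad(\alpha<1).
\end{equation}
Let $\mu_1(x)^2=s\int K_\ell(x')|f'(x-x')-f'(x)|^2dx'$. Then $\mu_1\lesssim\mu$, $\|\mu_1\|\lesssim sN\|f''\|$, and
$$m^{1+\sigma}y\lesssim s\,m^{\sigma-1}|f'|^2+\mu^\sigma(\mu_1+[g]).$$
By \eqref{LV} and (b), $\|m^{1+\sigma}y\|\lesssim s\|f''\|+\|\mu\|_{L^\infty}^\sigma\|g\|$. This is $O(\ep)$, and it is $O(s)$ in Case II. The remaining bounds follow from $mz=[g]$, \eqref{LV} and
$$m^{1-\sigma}Q_2\lesssim\ell^2m^{\sigma-1}|f'|^2+\sum_{i=2}^5\ell^i|f^{(i)}|+m^{1+\sigma}y.\qedhere$$
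\end{proof}

We next record how derivatives act on $\Theta=(|f|^2+\mu^2)^\sigma$. Differentiating in $f$ or $\bar f$ costs $m^{-1}$, and differentiating in $\mu^2$ costs $m^{-2}$. By the chain rule and Lemma \ref{lm}(a), each term of $\tau^j\partial_x^j(s\partial_s)^k\Theta$ is bounded by $\Theta$ times one factor for each \emph{block} of derivatives falling on $f$, $\bar f$ or $\mu^2$. The factor is $q_i$ for a block $\partial_x^i$, and $y+z$ for a block containing $s\partial_s$. The terms with a single block add up to
\begin{equation}\label{single}
L\big[\tau^j\partial_x^j(s\partial_s)^kf\big]+O(\Theta y),\qquad\text{where }L[h]:=2\sigma m^{2\sigma-2}\Re(\bar fh).
\end{equation}
In particular, for $j\le5$,
\begin{equation}\label{Th}
\tau^j|\partial_x^j\Theta|\lesssim\Theta Q_j\ \ (j\ge1),\qquad\tau^j|\partial_x^j(s\partial_s)^k\Theta|\lesssim\Theta(y+z)\ \ (k=1,2).
\end{equation}

The phase is
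\begin{equation}\label{S}
S=\gamma\Omega,\qquad\Omega=\Theta+\frac{\ell^2T}{2\sigma-1}+\Xi,\qquad T=\Theta\Theta_{xx}+C_0\Theta_x^2,
\end{equation}
where $C_0=\frac{2-3\sigma}{2\sigma(1-\sigma)}$. In Case I we take $\Xi=0$. In Case II, $\Xi$ is an acoustic correction, which we now define. Let
$$\mathcal P=(1-\sigma)s\partial_s-(s\partial_s)^2+\sigma c^2\ell^2\partial_x^2.$$
We write $\mathcal P_c$ when $c$ is regarded as a constant parameter in $(0,\sup m^\sigma]$. Let $J$ be the even entire solution of
$$J''(\eta)+\frac{3-2/\sigma}\eta J'(\eta)+\frac4\sigma J(\eta)=0,\qquad J(\eta)=1-\frac{\eta^2}{2\sigma-1}+O(\eta^4).$$
This equation says that $\mathcal P_cJ(c\ell D)h=0$ whenever $h$ is independent of $s$. Set
$$\Upsilon(s,x,c)=J(c\ell D)\chi(\sqrt sD)\varphi-f-\frac{c^2\ell^2f''}{2\sigma-1},\qquad\Xi=L\big[\Upsilon|_{c=m^\sigma}\big].$$
The following lemma is proved in Appendix \ref{app}.

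\begin{lemma}\label{bessel}
In Case II there is a function $0\le M\le[g]$ with $\|M\|\lesssim\ell^{\nu_c}s^{\beta_*}$ such that, uniformly in the parameter $c$,
$$|\mathcal P_cJ(c\ell D)\chi(\sqrt sD)\varphi|\lesssim M,\qquad|\mathcal A\Upsilon|\lesssim c^i[g]+\sum_{k=2}^nc^kN^{k-1}M.$$
Here $\mathcal A$ is any product of $n\le3$ operators among $s\partial_s$, $c\partial_c$ and $c\ell\partial_x$, of which $i$ are of the last kind.
\end{lemma}

Put $z_*=c^2NM/m$, with $M=0$ in Case I, and $F=y+z+z_*$. By Lemma \ref{lm}(b), $z_*\lesssim N\sqrt s=\ell$. The rule for blocks also applies to derivatives falling on the coefficient of $L$ or on the argument $c=m^\sigma$ of $\Upsilon$. In the latter case each block produces at most one operator $c\partial_c$. Using $cQ_{j-1}\lesssim c^2+Q_j$ for $j\ge2$, we obtain
\begin{equation}\label{Xi}
\begin{gathered}
|\Xi|+|\dot\Xi|\lesssim\Theta z,\qquad\tau|\Xi_x|\lesssim\Theta(Q_1+c)z,\qquad|\ddot\Xi|+\tau|\dot\Xi_x|\lesssim\Theta F,\\
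\tau^j|\partial_x^j\Xi|\lesssim\Theta\big\{(Q_j+c^2)z+(1+cN)^{j-2}z_*\big\}\qquad(j=2,3).
\end{gathered}
\end{equation}

\subsection{Proof of Proposition \ref{phase}}
\emph{Step 1: the velocity.} Let $Z_j=Q_j+c^2z+(1+cN)^{j-2}z_*$. Since $sU=\ell^2\Omega_x/(1-\sigma)$ and $\ell^2\Theta=\tau^2$, \eqref{Th} and \eqref{Xi} give
$$s|U|\lesssim\tau(Q_1+cz),\qquad s|U_x|\lesssim Z_2,\qquad s|U_{xx}|\lesssim Z_3/\tau.$$
By Lemma \ref{lm}, $Z_2\lesssim s^\delta$ and $(cN)^{-2}Z_3\lesssim s^\delta+N^{-1}+cz\lesssim s^\delta$. These are the bounds on $U$ in (ii). Since $\tau|f'|\le mq_1$, the left side of (iii) is
$$\lesssim(s\ell)^{-1}\|m^{1-\sigma}(Z_2+Z_3)\|\lesssim(s\ell)^{-1}(\ep+N^2\|M\|)\lesssim e/s.$$

\emph{Step 2: the error.} From \eqref{S} we compute
\begin{gather}
\Psi=\Omega-\frac{\dot\Omega}{1-\sigma}-\frac{\ell^2\Omega_x^2}{2(1-\sigma)^2},\qquad(1-\sigma)R=\mathcal P\Omega+\sigma C_0\ell^2\Theta_x^2+R_1,\label{Psi}\\
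R_1=\ell^2\Big\{\sigma(\Psi-\Theta)\Omega_{xx}+\Omega_x\Psi_x-\Theta_x^2-\frac{\sigma(\Omega_x^2-\Theta_x^2)+2\Omega_x\dot\Omega_x}{2(1-\sigma)}\Big\}.\notag
\end{gather}
By \eqref{Th} and \eqref{Xi},
\begin{equation}\label{diff}
\begin{gathered}
|\Omega-\Theta|+|\Psi-\Theta|\lesssim\Theta(Q_2+y+z),\qquad\tau^2|\Omega_{xx}|+|\mathcal P\Omega|\lesssim\Theta(Q_2+F),\\
\tau\big(|\Omega_x-\Theta_x|+|\Psi_x-\Theta_x|+|\dot\Omega_x|\big)\lesssim\Theta(Q_3+F).
\end{gathered}
\end{equation}
Hence $|\Psi|+\tau|\Psi_x|\lesssim\Theta$, and
$$|R_1|\lesssim\Theta\{(Q_2+F)^2+(Q_1+F)(Q_3+F)\},\qquad|R|\lesssim\Theta(Q_2+F).$$
This completes (ii). In Case I, (iv) now follows from Lemma \ref{lm}(c).

In Case II set
$$G=y+q_1^4+q_2^2+(Q_1+F)(F+q_3+q_4+q_5).$$
Any product of at least two $q_i$ with total order at least four is $O(G)$. So $R_1=O(\Theta G)$. Since $f'$ is bounded and $\mu^\sigma\lesssim\ell$, we have $c(Q_1+F)\lesssim\ell$, and therefore
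$$m^{1+\sigma}G\lesssim m^{1+\sigma}y+\ell^4m^{5\sigma-3}|f'|^2+\ell^4|f''|^2+\ell\Big([g]+NM+\sum_{i=3}^5\ell^i|f^{(i)}|\Big).$$
We apply \eqref{LV} with $\alpha=6-10\sigma<1$, and use $\|f''\|_{L^4}^2\lesssim\|f'\|_{L^\infty}\|f'''\|\lesssim\ell^{\nu_c-3}$. This gives
\begin{equation}\label{G}
\|m^{1+\sigma}G\|\lesssim s+\|M\|\lesssim\kappa^{-1/2}\omega.
\end{equation}
By the definition of $T$, the terms of order two in \eqref{Psi} cancel, and
$$(1-\sigma)R=(1-\sigma)\dot\Theta-\ddot\Theta+\frac{\ell^2}{2\sigma-1}\big\{(1-3\sigma)\dot T-\ddot T+\sigma\tau^2T_{xx}\big\}+\mathcal P\Xi+R_1.$$
In the derivatives of $\Theta$ and $T$ shown here, every term with two or more blocks is $O(\Theta G)$. So is every term of $\mathcal P\Xi$ in which a derivative falls on the coefficient of $L$ or on $c$. By \eqref{single}, modulo $O(\Theta G)$,
\begin{align*}
(1-\sigma)R&\equiv L\Big[(1-\sigma)\dot f-\ddot f+\frac{\tau^2}{2\sigma-1}\big\{(1-3\sigma)\dot f''-\ddot f''+\sigma\tau^2f^{(4)}\big\}+\mathcal P_c\Upsilon\Big]\\
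&=L\Big[\mathcal P_c\Big(f+\frac{c^2\ell^2f''}{2\sigma-1}+\Upsilon\Big)\Big]=L\big[\mathcal P_cJ(c\ell D)\chi(\sqrt sD)\varphi\big],
\end{align*}
where $c=m^\sigma$ is inserted after differentiation. The last expression is $O(m^{2\sigma-1}M)$ by Lemma \ref{bessel}. Together with \eqref{G}, this proves (iv).

\emph{Step 3: comparison with $\gamma\Phi$.} By Lemma \ref{lm}(a), $|\varphi|\lesssim m$ and
$$|\Theta-\Phi|+m\big|m^{2\sigma-2}f-|\varphi|^{2\sigma-2}\varphi\big|\lesssim\Theta(y+z).$$
Indeed, this is trivial unless $y$ is small. If $y$ is small, then $|\varphi|\sim|f|\sim m$ and the mean value theorem applies. With \eqref{diff} and Lemma \ref{lm}(c),(d), we get (i) and the first bound in (v).

Let $Y=Q_3+(Q_1+c)(y+z)\lesssim s^\delta$. Since $\Theta_x=L[f']+O(\Theta y/\ell)$, the last display, \eqref{Th} and \eqref{Xi} yield
$$|\Omega_x-\Phi_x|\lesssim|\varphi'-f'|+\Theta Y/\tau,\qquad|(\Omega-\Phi)f'|\lesssim m\Theta Y/\tau.$$
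These are the pointwise bounds in (v), because $\gamma\Theta/\tau\sim\kappa^{1/2}m^\sigma$. Next, $Y\lesssim Y_1:=Q_3+y+z$. In Case I, $\|m^{1+\sigma}Y_1\|\lesssim\ep=\kappa^{-1/2}\omega$. In Case II we use $Q_3\lesssim Q_1Q_2+q_3+q_4+q_5$ and $\nu_c<3$ to get
$$\|m^{1+\sigma}Y_1\|\lesssim\ell\ep+\ell^3\|f'''\|+s+\|g\|=o(\ell^{\nu_c}).$$
This proves (v).

\emph{Step 4: prepared data.} By \eqref{Psi}, $\Psi=\Theta(1+\zeta)+O(\Theta Y_1)$, where
$$\Theta\zeta=-\frac{\ell^2T}{1-\sigma}-\frac{\ell^2\Theta_x^2}{2(1-\sigma)^2},\qquad|\zeta|\lesssim Q_2,\qquad\tau|\zeta_x|\lesssim Q_3.$$
Take $v_0=e^{iS}f(1+\frac\zeta{2\sigma})$. Then $\|w\|+\ell\|w_x\|\lesssim\ep$. Since $|f|^2=m^2(1-y)$, we have $|\rho^\sigma-\Psi|\lesssim\Theta Y_1$. By \eqref{V1} and Step 3, $P\lesssim\kappa\|m^{1+\sigma}Y_1\|^2\to0$. This proves (vi).\qed

\subsection{Proof of Theorem \ref{thv}: Global existence}
Let $s_n\to0$, and let $v_n$ solve \eqref{v} with $v_n(s_n)=v_0(s_n)$. By (vi), \eqref{E2} and then \eqref{E3}, these solutions satisfy $H\lesssim o(1)+\Gamma^2$ and $\|w\|\lesssim o(1)+\ell\Gamma$ on $[s_n,1]$ as $n\to\infty$. On compact subintervals of $(0,1]$ they are thus bounded in $L^\infty H^1\cap W^{1,\infty}H^{-1}$. A subsequence converges locally uniformly, and weakly in $H^1$ for each $s$. The limit $v$ solves \eqref{v}, and it belongs to $C((0,1],H^1)$ by uniqueness in $L^\infty_{\rm loc}H^1$. By lower semicontinuity,
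$$H\lesssim\Gamma^2,\qquad\|w\|\lesssim\ell\Gamma.$$
Now \eqref{E4} gives $\|v-\vp\|\lesssim\ell\Gamma+\gamma\ep\lesssim\ell s^\beta$ and $\|\widetilde v_x-\varphi'\|\lesssim\Gamma+\Gamma_1\to0$. So \eqref{Av} holds. By \eqref{V1} and (v),
$$\kappa^{1/2}\big\||v|^{1+\sigma}-|\varphi|^{1+\sigma}\big\|\lesssim\Gamma+\kappa^{1/2}\ep\lesssim s^\beta,$$
which completes \eqref{ratev}.

In Case I we also have, for every $h\in H^1$,
\begin{equation}\label{gauge}
\gamma\|\Phi_xh\|\lesssim\gamma\|f'\|_{L^\infty}\|h\|+\gamma\|\varphi'-f'\|\|h\|_{L^\infty}\lesssim s^\delta\big(\|h_x\|+\ell^{-1}\|h\|\big).
\end{equation}
Indeed, for $\alpha<\nu_c$ close to $\nu_c$, Bernstein's inequality bounds the constant by $\gamma(\ell+\ell^{\alpha-1/2})\sim\ell^{2-\nu_c}+\ell^{\alpha-\nu_c+1/2}$. Taking $h=\widetilde v-\varphi$, we get $\|v-\vp\|_{H^1}\lesssim\Gamma+\Gamma_1+s^{\beta+\delta}$. This tends to zero and is $O(s^\beta)$.\qed

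\section{Proof of Theorem \ref{thv}: Uniqueness}\label{sU}
We first show that the asymptotic condition alone forces the energy bound.

\begin{proposition}\label{apriori}
Let $v\in C((0,1],H^1)$ solve \eqref{v}. Assume \eqref{Av} or, in Case I, that $\|v-\vp\|_{H^1}\to0$. Then \eqref{Av} holds and $H\lesssim\Gamma^2$.
\end{proposition}

\begin{proof}
Under either assumption, $\|v\|_{L^\infty}\lesssim1$ and $\|v\|_{H^1}\lesssim\gamma$. Let $\rho_0=|\varphi|^2$. The continuity equation gives $\|\rho-\rho_0\|_{H^{-1}}\lesssim s^\sigma$, so $\|\rho-\rho_0\|^2\lesssim s^{2\sigma-1}$ by interpolation. Since
$$V\lesssim|\rho-\rho_0|^{1+\sigma}+(\rho+m^2)|\Psi-\Phi|,$$
H\"older's inequality and (i) give $s^{2-\sigma}P\lesssim s^\delta$.

We claim that, for $0\le\alpha\le1-\sigma$,
\begin{equation}\label{claim}
\|\widetilde v_x\|\lesssim s^{-\alpha}\quad\Longrightarrow\quad H\lesssim s^{-2\alpha}.
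\end{equation}
By \eqref{E4}, $H-P\lesssim s^{-2\alpha}+s^\delta P$. In particular $s^{2-\sigma}H\lesssim s^\delta$. For small $s$, \eqref{E1} gives $sH'+(2-\sigma-2\theta)H\lesssim s^{-2\alpha}$. If $\theta$ is small, then $s^{2-\sigma-2\theta}H\to0$ and $2-\sigma-2\theta>2\alpha$. Integrating from $0$ proves the claim.

Suppose that we are in Case I and $\|v-\vp\|_{H^1}\to0$. Then \eqref{claim} applies with $\alpha=1-\sigma<\sigma/2$. Whenever it applies, \eqref{E3} and \eqref{E4} give $\|v-\vp\|\lesssim\ell s^{-\alpha}$. Then \eqref{gauge}, with $h=v-\vp$, gives $\|\widetilde v_x-\varphi'\|\lesssim o(1)+s^{\delta-\alpha}$. After finitely many repetitions we reach $\alpha=0$ and obtain \eqref{Av}.

Now assume \eqref{Av}. By \eqref{claim}, $H$ is bounded. Hence $\|w_x\|\to0$ by \eqref{E4}, and $\int_0^1P\,ds/s<\infty$ by \eqref{E1}. So $H(s_n)\to0$ along some sequence $s_n\to0$, and \eqref{E2} finishes the proof.
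\end{proof}

It remains to compare two solutions $v_1,v_2$ satisfying \eqref{Av}. Set $\beta_*=0$ in Case I. By Proposition \ref{apriori}, $H_j\lesssim s^{2\beta_*}$. Hence
$$\Lambda:=|\varphi'|+|\partial_xa_1|+|\partial_xa_2|\le\Lambda_\infty+\Lambda_2,\qquad\|\Lambda_2\|\lesssim s^{\beta_*},$$
where $\Lambda_\infty$ is a constant, equal to zero in Case I. For small $\theta>0$ define
$$r^{2\sigma}=s^{1-\sigma+\theta},\quad n=(|\varphi|^2+r^2)^{1/2},\quad h=\kappa^{-1/2}n^{-\sigma},\quad I_x=[x,x+h(x)].$$
Then $\kappa r^{2\sigma}=s^{\theta-1}$ is integrable. By (i), $m\lesssim n$ and $|\Psi-\Phi|\lesssim r^{2\sigma}$. If $\theta$ is small enough, we also have
\begin{equation}\label{K}
\Lambda_\infty h+s^{\beta_*}h^{1/2}\lesssim s^\theta r^{2\sigma}n^{1-2\sigma}\le s^\theta n.
\end{equation}
In Case I this holds because $n^{2\sigma-1}h^{1/2}\lesssim s^{1/2-\sigma/4}$ and $\frac12-\frac\sigma4>1-\sigma$. In Case II the worst case is $n=r$. For $\theta=0$ it corresponds to $h=\sqrt s$ and $r=s^{(1-\sigma)/(2\sigma)}$. So \eqref{K} follows from $\min\{\frac12,\beta_*+\frac14\}>\frac{1-\sigma}{2\sigma}$, which holds by \eqref{beta*}.

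From now on $s$ is small. The left side of \eqref{K} bounds the oscillation of $\varphi$ and $a_j$ on $I_x$. In particular $n\sim n(x)$ on $I_x$.

\begin{lemma}\label{sup}
We have $|a_j|\lesssim n$ and $|\rho_j^\sigma-\Phi|\lesssim r^{2\sigma}$.
\end{lemma}

\begin{proof}
There is $x'\in I_x$ with $V_j(x')\le P_j/(\kappa h)\lesssim s^{2\beta_*}hn^{2\sigma}$. By \eqref{K}, $V_j(x')^{1/2}\lesssim r^{2\sigma}n^{1-\sigma}\le n^{1+\sigma}$. By \eqref{V1}, $|a_j|\lesssim n$ at $x'$, and hence on $I_x$. This settles the case $|\varphi(x)|\le Cr$.

If $|\varphi(x)|>Cr$ with $C$ large, then $\rho_*\sim n^2$ on $I_x$. So \eqref{V1} gives $|\rho_j^\sigma-\Psi|\lesssim n^{\sigma-1}V_j^{1/2}\lesssim r^{2\sigma}$ at $x'$. By \eqref{K}, the oscillation of $\rho_j^\sigma-\Phi$ on $I_x$ is also $O(r^{2\sigma})$.
\end{proof}

Let $W=a_2-a_1$, $A=(a_1+a_2)/2$, $B=\Im(\bar AW)$ and
$$\xi=-\int_0^s\Im\big(\bar v_2\partial_xv_2-\bar v_1\partial_xv_1\big)ds'.$$
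Both densities tend to $|\varphi|^2$, so \eqref{a} gives
\begin{gather*}
\xi_x=\rho_2-\rho_1=2\Re(\bar AW),\qquad\xi_s=-U\xi_x-B_x-2\Im(\bar WA_x),\\
\frac d{ds}\|W\|^2=-2\kappa\int(\rho_2^\sigma-\rho_1^\sigma)B.
\end{gather*}
With the weight $k=\sigma n^{2\sigma-2}$, define
$$\mathcal E=\|W\|^2+\kappa\int k\xi^2dx.$$
By (ii) and \eqref{V1}, $\|U(\rho_2-\rho_1)\|\lesssim P_1^{1/2}+P_2^{1/2}\lesssim1$, so $\|\xi\|\lesssim s$. Since $\kappa r^{2\sigma-2}s^2=s^{2-1/\sigma-O(\theta)}$, we get $\mathcal E\to0$ as $s\to0$.

The weight $\kappa k$ decreases in $s$. Integrating by parts, we find
\begin{align*}
\mathcal E'\le{}&2\kappa\int\big\{k(\rho_2-\rho_1)-(\rho_2^\sigma-\rho_1^\sigma)\big\}B\\
&+\kappa\int\big\{(kU)_x\xi^2+2k_x\xi B-4k\xi\Im(\bar WA_x)\big\}.
\end{align*}
The first integrand is $O(r^{2\sigma}|W|^2)$ by Lemma \ref{sup}. Where $|\varphi|\le Cr$, each of its two parts is $O(n^{2\sigma}|W|^2)$. Elsewhere $\rho_j\sim n^2$ and $|\rho_j-n^2|\lesssim n^{2-2\sigma}r^{2\sigma}$, and the mean value theorem applies. For the second integral we use (ii) and $|k_x|\lesssim n^{2\sigma-3}|\varphi'|$. We obtain
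$$\mathcal E'\lesssim s^{\theta-1}\mathcal E+\|\kappa n^{2\sigma-2}\Lambda\xi\|\,\mathcal E^{1/2}.$$
By \eqref{K},
$$\kappa n^{2\sigma-2}\Lambda_\infty|\xi|=\kappa n^{2\sigma-1}\Lambda_\infty h\cdot\kappa^{1/2}n^{\sigma-1}|\xi|\lesssim s^{\theta-1}(\kappa k)^{1/2}|\xi|.$$
For the part $\Lambda_2$ we use $|\xi_x|\lesssim n|W|$, which gives
$$|\xi(x)|\le h^{-1/2}\|\xi\|_{L^2(I_x)}+h^{1/2}\|\xi_x\|_{L^2(I_x)}\lesssim nh^{1/2}\mathcal E^{1/2}.$$
By \eqref{K} again, $\|\kappa n^{2\sigma-2}\Lambda_2\xi\|\lesssim s^{\theta-1}\mathcal E^{1/2}$. Thus $\mathcal E'\lesssim s^{\theta-1}\mathcal E$. Gronwall's inequality gives $\mathcal E=0$ for small $s$, so $v_1=v_2$.\qed

\section{Proof of Theorem \ref{sharp}: Optimality}\label{sO}
Let $0<\sigma<1$ and $0\ne\varphi\in H^1$, and let $v$ satisfy \eqref{Av}. Fix a compact interval $I\subset\{\varphi\ne0\}$. For small $s$ we can write $\widetilde v=\varphi(\rho/\rho_0)^{1/2}e^{i\vartheta}$ on $I$, where $\rho\to\rho_0=|\varphi|^2$ and $\vartheta\to0$ in $H^1(I)$. Put $v_x/v=X_1+iX_2$. Then $X_1$ and $X_2-\gamma\Phi_x$ are bounded in $L^2(I)$. Equation \eqref{v} gives, in $H^{-1}(I)$,
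\begin{equation}\label{hydro}
\rho_s+(\rho X_2)_x=0,\qquad\vartheta_s=-\kappa(\rho^\sigma-\Phi)-\tfrac12X_2^2+\tfrac12(\partial_xX_1+X_1^2).
\end{equation}
Let $\chi_0$ be a smooth cutoff supported inside $I$, and let $d(s)=\sup_{s'\le s}\|\chi_0(\rho(s')-\rho_0)\|$. Integrating the first equation gives
\begin{equation}\label{dens}
\begin{gathered}
\rho-\rho_0=-\frac{s^\sigma(\rho_0\Phi_x)_x}{\sigma(1-\sigma)}+\partial_xB_0,\\
\|\chi_0B_0\|\lesssim s+\int_0^s\gamma\|\chi_0(\rho-\rho_0)\Phi_x\|ds'=o(s^\sigma).
\end{gathered}
\end{equation}
Testing \eqref{dens} with $\chi_0^2(\rho-\rho_0)$ shows that $d^2=o(s^\sigma)$.

We insert \eqref{dens} and $\rho^\sigma-\Phi=\sigma\rho_0^{\sigma-1}(\rho-\rho_0)+O(|\rho-\rho_0|^2)$ into the second equation of \eqref{hydro}. Let $T_0=\Phi\Phi_{xx}+C_0\Phi_x^2$, with $C_0$ as in \eqref{S}. For $\zeta\in H^1$ supported where $\chi_0=1$, we obtain
\begin{equation}\label{key}
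\Big|\frac d{ds}\<\vartheta,\zeta\>-\frac{s^{2\sigma-2}}{1-\sigma}\<T_0,\zeta\>\Big|\lesssim\kappa\big\{(s+\|\chi_0B_0\|)\|\zeta\|_{H^1}+d^2\|\zeta\|_{L^\infty}\big\}.
\end{equation}
For fixed $\zeta$ the right side is $o(s^{2\sigma-2})$.

Set $\mathcal G(\Phi)=\int_1^\Phi\eta^{C_0}d\eta$, so that $T_0=\Phi^{1-C_0}\partial_x^2\mathcal G(\Phi)$. Then $T_0$ does not vanish identically on $\{\varphi\ne0\}$. Otherwise $\mathcal G(\Phi)$ would be affine on each component, so $\Phi$ would be monotone there, although it tends to zero at both ends. If $\varphi\in H^2$, then $T_0$ does not even vanish identically on $\{\varphi\ne0,\ \Phi_x\ne0\}$. Otherwise the continuous function $\partial_x\mathcal G(\Phi)$ would be locally constant wherever it is nonzero, hence constant on each component.

\emph{Proof of (1).} Choose $\zeta$ with $\<T_0,\zeta\>\ne0$ and integrate \eqref{key} over $[s,2s]$. We get $|\<\vartheta(2s)-\vartheta(s),\zeta\>|\gtrsim s^{2\sigma-1}\ge1$. This contradicts $\vartheta\to0$.

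\emph{Proof of (2).} Define $\Phi_*>0$ by
$$\mathcal G(\Phi_*)=\epsilon_0\sum_{j\ge1}j\,2^{-j\nu_c}\cos(2^jx)$$
with $\epsilon_0>0$ small, and take $\varphi=\chi\Phi_*^{1/(2\sigma)}$ and $I=[-1,1]$. Then $\varphi$ has compact support and belongs to $C^\nu\cap H^\nu$ for all $\nu<\nu_c$. Suppose that \eqref{Av} holds.

Since $\Phi_x$ is bounded, $\|\chi_0B_0\|\lesssim s+\ell^2d$. If $\sigma<2/3$, then $\Phi\in H^2(I)$, and testing \eqref{dens} again gives $d^2\lesssim\ell^2d+s$, so $d\lesssim\sqrt s$. If $\sigma\ge2/3$, we use $d\lesssim\ell$ and $\ell^3\le s$. In both cases $d\lesssim\ell$ and $\ell^2d\lesssim s$.

Take $\zeta=\chi(4x)\Phi^{C_0-1}e^{i2^jx}$, where we may assume $\chi\ge0$, and choose $s$ so that $\ell=2^{-j}$. The integral of the right side of \eqref{key} over $[s,2s]$ is $O(\kappa s^2/\ell)=O(\ell)$. Integration by parts gives $\<\vartheta,\zeta\>=O(\ell)$. Hence
$$|\<T_0,\zeta\>|\lesssim\ell s^{1-2\sigma}=2^{j(2-\nu_c)}.$$
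On the other hand, $|\<T_0,\zeta\>|=|\<\partial_x^2\mathcal G(\Phi_*),\chi(4x)e^{i2^jx}\>|\sim j\,2^{j(2-\nu_c)}$. This is a contradiction for large $j$.

\emph{Proof of (3).} Choose $I\subset\{\varphi\ne0,\ \Phi_x\ne0\}$ and $\zeta$ with $\<T_0,\zeta\>\ne0$. Integrating \eqref{key} from $0$ gives
$$\|v-\vp\|_{L^2(I)}\gtrsim\|\vartheta\|_{L^2(I)}\gtrsim s^{2\sigma-1}.$$
If $\sigma\le2/3$, it follows that
$$\|\partial_x(v-\vp)\|\ge\gamma\|\Phi_x(v-\vp)\|-\|\widetilde v_x-\varphi'\|\gtrsim s^{3\sigma-2}.$$
This completes the proof.\qed

\appendix
\section{Auxiliary estimates}\label{app}
\subsection{Proof of the inequality \eqref{LV}}
Inequalities of this type are known; see \cite{LV} and \cite[Section 2]{SW2}. We may assume $0\le\alpha<1$. Let $h=\Re f$ or $\Im f$, and set $k_\epsilon(\eta)=\int_0^\eta(\eta_1^2+\epsilon^2)^{-\alpha/2}d\eta_1$. Then $k_\epsilon(h)$ is bounded uniformly in $\epsilon$, and
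$$\int(h^2+\epsilon^2)^{-\alpha/2}(h')^4=-3\int k_\epsilon(h)(h')^2h''\lesssim\|h'\|_{L^4}^2\|h''\|\lesssim\|h\|_{L^\infty}\|h''\|^2.$$
Use $|h|\le m$ and let $\epsilon\to0$.\qed

\subsection{Proof of Lemma \ref{bessel}}
The function $J$ is a constant multiple of $\eta^{1/\sigma-1}J_{1-1/\sigma}(2\eta/\sqrt\sigma)$, where $J_{1-1/\sigma}$ is the Bessel function. Hence $J$ and its derivatives are $O(\<\eta\>^{1/\sigma-3/2})$ on $\R$, and $1/\sigma-3/2\ge0$. As a function of $\eta=\ell D$, the multiplier defining $\Upsilon$ is
$$\Big(J(c\eta)-1+\frac{c^2\eta^2}{2\sigma-1}\Big)\chi(\eta)+J(c\eta)\big(\chi(\eta/N)-\chi(\eta)\big).$$
After applying $\mathcal A$, the first part is $c^ib(\eta)$ times a member of a bounded subset of $C_c^\infty$. By \eqref{mult} it contributes $O(c^i[g])$.

The second part becomes a sum of terms $(c\eta)^kJ^{(l)}(c\eta)\widetilde\chi(\eta)$ with $i\le k\le n$. Here $\widetilde\chi$ is supported in $1\le|\eta|\le2N$ and is uniformly bounded together with its derivatives. Divide such a term by $b$. The quotient and its first two derivatives are
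$$O\big(c^k|\eta|^{k-3/2-(p-1/\sigma)}\big).$$
Its $H^2$-norm is therefore $O(c^k)$ if $k\le1$, and $O(c^kN^{k-1})$ if $k\ge2$. These bounds survive a further division by $\eta/N$ if $k\ge2$, or if the term is supported in $|\eta|\ge N$. In those two cases \eqref{mult} applies both with $h=g$ and with
$$h=g_*:=\mathbf 1_{\{|\sqrt sD|\le2\}}\sqrt sD\,g.$$
Set $M=\min\{[g],[g_*]\}$. This gives the bound on $\mathcal A\Upsilon$. Since $p+1>\nu_c$, we have $\|M\|\lesssim\|g_*\|\lesssim\ell^{\nu_c}N^{p-\nu_c}$.

Finally, the only terms that remain in $\mathcal P_cJ(c\ell D)\chi(\sqrt sD)\varphi$ are those in which $s\partial_s$ falls at least once on the cutoff. They have the form above, with $k\le1$ and support in $N\le|\eta|\le2N$. So they are $O(M)$.\qed

\end{document}
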